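\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Sharp estimates on the likelihood of chaos]{Sharp estimates on the likelihood of chaos for smooth families of circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the circle maps $f_{a,L}\colon\theta\mapsto\theta+a+L\Phi(\theta)$, with $\Phi$ a Morse function, we determine how fast the set of non-chaotic $a$-values shrinks as $L\to\infty$. For every $\Lambda\in[1,L]$, the set on which the derivative along some critical orbit fails to dominate $\Lambda^n$ has measure comparable to $\Lambda/L$. The parameters with a periodic attractor, and the parameters which are not stochastic, both have measure comparable to $1/L$. Away from explicit resonant values of $L$, these two measures are asymptotic to $\kappa/L$, where $\kappa$ is given in terms of $\Phi''$ and the measure of the set of hyperbolic real quadratic maps.
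\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a family of one-dimensional maps with critical points, {\it how is the measure of the parameter space divided between order and chaos?} Periodic attractors persist on open sets. Absolutely continuous invariant probability measures (acips) occur on sets of positive measure, by Jakobson's theorem \cite{J}. In the quadratic family these two cases account for almost every parameter \cite{Ly}, but their proportions are not known.

We study this question for the family
$$f_{a,L}\colon\theta\mapsto\theta+a+L\Phi(\theta),\qquad a\in[0,1),$$
where $\Phi\colon S^1=\R/\mathbb Z\to\R$ is a $C^\infty$ Morse function and $L$ is large. These maps arise as singular limits in the work of Wang and Young on strange attractors, where a positive measure set of chaotic parameters is constructed \cite{WY1,WY2}. Takahasi \cite{Ta} showed that there is $\lambda>0$ such that, for a set of $a$ whose measure tends to one as $L\to\infty$, the derivatives along all critical orbits are at least $L^{\lambda n}$. His construction gives $\lambda<1/72$, and his measure estimate bounds the complement by a power $L^{-s}$ with $s<1/12$.

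Takahasi and Wang \cite{TW} treated a related family with logarithmic singularities, and Blumenthal and Yang \cite{BY} studied random perturbations. Korabel and Klages \cite{KK} estimated numerically the total size of the periodic windows of the sine map as the amplitude varies. We know of no later improvement of the theorem of \cite{Ta} itself.

Here we find the optimal growth rate, the exact order of the exceptional set for each growth rate and, for non-resonant $L$, the leading term of the measure of the non-chaotic set.

\subsection{Statement of the results}
Write $C$ for the critical set of $f_{a,L}$, which is independent of $a$, and $|\cdot|$ for Lebesgue measure. For $\Lambda\geq1$ put
$$\mathcal A_L(\Lambda)=\{a\in[0,1)\colon |(f_{a,L}^n)'(f_{a,L}c)|\geq\Lambda^n\text{ for all }n\geq0,\ c\in C\}.$$
Call a map {\it stochastic} if it has an acip and all of its periodic orbits are hyperbolic repelling. Let $\mathcal S_L$ be the set of $a$ for which $f_{a,L}$ is stochastic, and $\mathcal P_L$ the set of $a$ for which it has a hyperbolic attracting periodic orbit. The measure of $\mathcal S_L$ may be read as inner measure throughout.

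\begin{thmA}
There is $K_*>1$, depending only on $\Phi$, such that for all sufficiently large $L$ and all $\Lambda\in[1,L]$,
$$\frac{\Lambda}{K_*L}\leq1-|\mathcal A_L(\Lambda)|\leq1-|\mathcal A_L(\Lambda)\cap\mathcal S_L|\leq\frac{K_*\Lambda}{L}.$$
Moreover,
$$\frac1{K_*L}\leq|\mathcal P_L|\leq1-|\mathcal S_L|\leq\frac{K_*}L.$$
\end{thmA}

Thus the theorem of \cite{Ta} holds for {\it every} $\lambda\in(0,1)$, and the exceptional set has measure of exact order $L^{\lambda-1}$. More generally, $|\mathcal A_L(\Lambda)|\to1$ if and only if $\Lambda/L\to0$. A remark in \cite[\S1.1]{Ta} asserts that the exceptional set decays faster than any power of $L^{-1}$. This does not follow from the measure estimate given there, and the lower bounds above show that it cannot hold.

To identify the constant in front of $1/L$, put $F_\tau(z)=z^2+\tau$ and
$$\mathcal H=\{\tau\in\R\colon F_\tau\text{ has a real hyperbolic attracting periodic orbit}\}.$$
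This is an open subset of $(-2,1/4)$ which contains $(-5/4,1/4)\setminus\{-3/4\}$. Define
$$\kappa=2|\mathcal H|\sum_{\Phi'(\xi)=0}\frac1{|\Phi''(\xi)|},$$
$$\Gamma(L)=\min\ \operatorname{dist}\big(L\Phi(\xi_1)-L\Phi(\xi_2)+\xi_1-\tilde\xi_1-\xi_2+\tilde\xi_2,\ \mathbb Z\big),$$
where the minimum is over critical points $\xi_1,\xi_2,\tilde\xi_1,\tilde\xi_2$ of $\Phi$ with $\xi_1\neq\xi_2$. When $L\Gamma(L)$ is large, no two critical values of $f_{a,L}$ can be at distance $O(1/L)$ from $C$ at the same time.

\begin{thmB}
If $L\to\infty$ in such a way that $L\Gamma(L)\to\infty$, then
$$|\mathcal P_L|=\frac{\kappa+o(1)}L\qquad\text{and}\qquad|\mathcal S_L|=1-\frac{\kappa+o(1)}L.$$
In particular, the parameters which are neither stochastic nor have a periodic attractor have measure $o(1/L)$.
\end{thmB}

If the critical values of $\Phi$ are distinct, then $\Gamma(L)\geq L^{-1/2}$ on a set of $L$ of density one, and Theorem B applies along this set. For the Arnol'd family, $\Phi(\theta)=\sin2\pi\theta$, we have $\kappa=|\mathcal H|/\pi^2$, and the hypothesis reads $L\cdot\operatorname{dist}(4L,\mathbb Z)\to\infty$. For resonant $L$ we obtain only the order of magnitude given by Theorem A. We do not address uniqueness of the acip.

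\subsection{Outline of the proof}
We magnify the phase and the parameter by $L$. Theorem A then says that, on a parameter circle of length $L$, the excluded set has measure $O(\Lambda)$. We use the critical neighborhood $\{|f'|<R\}$, with $R$ comparable to $\Lambda$, and a single exclusion rule from the first iterate on. The rule is that the total depth of the returns of a critical orbit may not exceed a fraction $\eta$ of the logarithmic expansion which that orbit has accumulated.

Bound periods are due to Benedicks and Carleson \cite{BC1,BC2}. Parameter intervals defined by distortion sums, and the passage from all returns to essential ones, go back to Tsujii \cite{Ts} and are used in \cite{Ta}. Our essential depth is a variant of the truncated depth of Gao and Shen \cite{GS}. The points specific to this paper are that depth is measured against expansion instead of time, and that all estimates are uniform in $R$ and $L$.

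The same estimates show that the non-stochastic parameters concentrate in finitely many windows, where a critical value is close to a critical point. It is a classical observation that such a window is modelled on the quadratic family; see \cite{Y}. To prove Theorem B we combine our exclusion argument with a stability property of that family, which we deduce from \cite{AM} and \cite{GS}.

Section 2 contains two basic lemmas. Section 3 treats the recovery of expansion after a return, and Section 4 gives the general measure estimate. Theorem A is proved in Section 5 and Theorem B in Section 6. We assume throughout that $L$ is large.

We say that a map is {\it Collet--Eckmann} (CE) if $\liminf\frac1n\log|(f^n)'(fc)|>0$ for each critical point $c$. To obtain acips we use the following case of \cite[Theorem 1]{BLS}: a smooth CE map of the interval or the circle, whose critical points are non-degenerate and whose periodic orbits are all hyperbolic repelling, has an acip.

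\section{Basic lemmas}

Put $x=L\theta$ and $t=La$. Both variables lie in $\T=\R/L\mathbb Z$, whose metric we denote by $d$. The family becomes
$$f_t=g+t,\qquad g(x)=x+L^2\Phi(x/L).$$
Derivatives are unchanged, and measures of parameter sets are multiplied by $L$. We keep the letter $C$ for the critical set and put $\delta(x)=|g'(x)|$. Since $\Phi$ is a Morse function, there is $K\geq2$, independent of $L$, such that
\begin{equation}\label{K}
\sharp C\leq K,\qquad|g''|\leq K,\qquad K^{-1}d(x,C)\leq\delta(x)\leq Kd(x,C).
\end{equation}

For an orbit $x_j=f_t^jx$ write
$$\delta_j=\delta(x_j),\qquad D_n=\prod_{j<n}\delta_j,\qquad P_j=\frac{D_j}{\delta_j},\qquad S_n=\sum_{j<n}P_j,$$
with $P_j=\infty$ if $\delta_j=0$. We write $D_n(x)$, and so on, when the initial point has to be specified. For $c\in C$ put $c_j=c_j(t)=f_t^{j+1}c$. If $D_n(c_0)\neq0$, the chain rule gives
\begin{equation}\label{trans}
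\frac{dc_n}{dt}=(f_t^n)'(c_0)\sum_{j=0}^n\frac1{(f_t^j)'(c_0)}.
\end{equation}

\subsection{Distortion}
The first lemma covers changes of the point and of the parameter together. It is stated for lifts to $\R$.

\begin{lemma}\label{dist}
Let $x_j=f_t^jx$ and $y_j=f_s^jy$. Let $\delta_j,D_j,S_n$ refer to the first orbit, and assume $S_n<\infty$. Put
$$h=|y-x|+|s-t|\sum_{j=1}^nD_j^{-1},\qquad\varepsilon=2KhS_n.$$
If $\varepsilon\leq1/2$, then $|y_j-x_j|\leq2hD_j$ for $j\leq n$, and
$$\sum_{j<n}\left|\frac{g'(y_j)}{g'(x_j)}-1\right|\leq\sum_{j<n}\frac{K|y_j-x_j|}{\delta_j}\leq\varepsilon.$$
Consequently $\sum_{j<n}|\log(\delta(y_j)/\delta_j)|\leq1$, and for $j\leq n$ the ratio $(f_t^j)'x/(f_s^j)'y$ lies in $[1/2,2]$ and differs from $1$ by at most $2\varepsilon$.
\end{lemma}

\begin{proof}
Put $\varepsilon_j=K|y_j-x_j|/\delta_j$. By \eqref{K},
$$|y_{j+1}-x_{j+1}|\leq(1+\varepsilon_j)\delta_j|y_j-x_j|+|s-t|.$$
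Hence $|y_j-x_j|\leq hD_j\exp\sum_{i<j}\varepsilon_i$. If $|y_i-x_i|\leq2hD_i$ for all $i<j$, then $\sum_{i<j}\varepsilon_i\leq2KhS_j\leq\varepsilon$, and so $|y_j-x_j|\leq2hD_j$. This proves the first two assertions by induction. The others follow, since $(f_s^j)'y/(f_t^j)'x\in[1-\varepsilon,e^\varepsilon]$.
\end{proof}

\subsection{Visits to the critical region}
The next bound does not depend on $L$. It is the source of the factor $1/L$ in Theorem A.

\begin{lemma}\label{visit}
There is $K_1\geq1$, depending only on $K$, such that for $c\in C$, $n\geq0$ and $\rho\geq8K^2$,
$$|\{t\in\T\colon\delta(c_j(t))\leq\rho\text{ for some }j\leq n\}|\leq K_1^{n+1}\rho.$$
\end{lemma}

\begin{proof}
The shells $\{2^i\leq d(x,C)<2^{i+1}\}$ with $4K<2^i\leq L$ cover $\{\delta>\rho\}$. Each shell has at most $2K$ components. On each component $g$ is monotone, $\delta\geq2^i/K$, and the variation of $g$ is at most $K4^{i+1}$. Cut each component into at most $1+8K4^i/L$ arcs $Y$ on which the variation of $g$ is at most $L/2$. Put $\mu_Y=\inf_Y\delta\geq4$. Then
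$$\sum_Y\frac1{\mu_Y}\leq2K^2\sum_i\left(2^{-i}+\frac{8K2^i}L\right)\leq K',$$
where $K'$ depends only on $K$.

Fix $m\geq0$, arcs $Y_0,\dots,Y_{m-1}$ and $\tilde c\in C$. Consider the set of $t$ such that $c_j(t)\in Y_j$ for $j<m$ and $d(c_m(t),\tilde c)\leq K\rho$. For $s,t$ in this set put $\Delta_j=d(c_j(s),c_j(t))$. Then $\Delta_0=d(s,t)$ and $\Delta_{j+1}\geq\mu_{Y_j}\Delta_j-\Delta_0$ for $j<m$. Therefore
$$2K\rho\geq\Delta_m\geq\tfrac23\Delta_0\prod_{j<m}\mu_{Y_j},$$
and the set has measure at most $6K\rho\prod_{j<m}\mu_{Y_j}^{-1}$. Every parameter in the statement lies in such a set, with $m$ the first time at which $\delta(c_m)\leq\rho$. Summation gives the bound $6K^2\rho\sum_{m\leq n}(K')^m$.
\end{proof}

\section{Recovery of expansion}

In this section and the next we work under hypotheses which will be verified in several different situations.

\subsection{Constants and hypotheses}
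Fix a Borel set of parameters $I\subset\T$, a set $J\subset\T$ which is either empty or a closed arc, and numbers
$$W\geq2,\qquad W^{-1}\leq R\leq L,\qquad\chi\geq W^{-1},\qquad M\geq\log W,\qquad0<\eta\leq\tfrac1{20}.$$
The arc $J$ is needed only in Section 6, where it will be a small invariant interval. Critical points outside $J$, and their critical values, are called {\it active}. Put
$$V=\{x\notin J\colon\delta(x)<R\}.$$
The {\it depth} of $x$ is $q(x)=\log(R/\delta(x))$ if $x\in V$, and $q(x)=0$ otherwise. We call $j\geq0$ a {\it return time} of $x$ if $x_j\in V$. Put
$$q_j=q(x_j),\qquad Q_n=\sum_{j<n}q_j,\qquad T_n=\sum_{j<n}\log\max\{\delta_j,R\}.$$
If $x_0,\dots,x_{n-1}\notin J$, then $\log D_n=T_n-Q_n$.

A return time $n$ of an active critical value $c_0$ is {\it good} if
\begin{equation}\label{good}
Q_{n+1}(c_0)\leq\eta T_n(c_0).
\end{equation}
A parameter is {\it good before $n$} if all return times smaller than $n$ of all active critical values are good. It is {\it good} if this holds for every $n$. We assume the following for all $t\in I$.

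\begin{itemize}
\item[(C1)] $f_t(J)\subset J$, and $d(x,J)>KR$ for all $x\in V$.
\item[(C2)] If $x_0,\dots,x_{n-1}\notin J$ and exactly $\nu$ of the times $0,\dots,n$ are return times of $x$, then
$$T_n(x)\geq\chi n+M(\nu-1)^+-\log W.$$
\item[(C3)] If $n$ is a return time of an active critical value $c_0$, then $T_n(c_0)\geq M$. If in addition $t$ is good before $n$, then
$$\Big|\sum_{j=0}^n\frac1{(f_t^j)'(c_0)}\Big|\geq W^{-1}.$$
\end{itemize}

By (C1), an orbit avoids $J$ up to any of its return times. In Sections 3 and 4, the constants implied by $O(\cdot)$ and $\lesssim$ depend only on $K$ and $W$. Hypothesis (C3) is not used before Section 4.

\begin{lemma}\label{growth}
Let $t\in I$ be good before $n$, let $c$ be active, and assume $c_0,\dots,c_{n-1}\notin J$. Then along the orbit of $c_0$,
$$\log D_n\geq(1-\eta)T_n-\eta\log W\geq(1-\eta)\chi n-\log W.$$
If $R\geq1$, then $\log D_n\geq(1-\eta)T_n$.
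\end{lemma}

\begin{proof}
Let $k$ be the last return time before $n$, or $k=0$ if there is none. Then $Q_n\leq\eta T_k$. By (C2) applied to $c_k$ we have $T_k\leq T_n+\log W$, and clearly $T_k\leq T_n$ if $R\geq1$. This proves the first and the last inequality. The remaining one follows from (C2).
\end{proof}

At a good return time $k$ we have $Q_{k+1}\leq\eta(\log D_k+Q_{k+1})$, and hence
\begin{equation}\label{good2}
Q_{k+1}(c_0)\leq2\eta\log D_k(c_0).
\end{equation}

\begin{lemma}\label{sum}
If $t\in I$, $x_m\in V$ and $D_m\neq0$, then $RS_m/D_m\leq W^2e^{2Q_m}$.
\end{lemma}

\begin{proof}
For $j<m$ we have $R/\delta_j\leq e^{Q_m}$. By (C2), $D_m/D_j\geq W^{-1}e^{\chi(m-j)-Q_m}$. Multiply these bounds and use $\sum_{i\geq1}e^{-\chi i}\leq W$.
\end{proof}

\subsection{Bound periods}
Put $\omega=1/(4K^4)$. For $x\in V\setminus C$, a time $m\geq1$ is {\it bound to $x$} if
$$P_1(x)+\dots+P_m(x)\leq\omega P_0(x).$$

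\begin{lemma}\label{bind}
Let $t\in I$ be good before $n$. Let $x\in V\setminus C$, $q=q(x)$ and $1\leq m\leq n$. Along the orbit of $x$ the following hold.
\begin{itemize}
\item[(a)] If $m$ is bound to $x$, then $q_1+\dots+q_m\leq4\eta q+O(1)$.
\item[(b)] If $m$ is the first positive return time which is not bound to $x$, then
$$\log D_m\geq(1-8\eta)q-O(1)\qquad\text{and}\qquad\frac R{D_m}\sum_{0<j<m}P_j\lesssim e^{8\eta q}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be a critical point nearest to $x$. It is active by (C1), and $d(c_0,x_1)\leq K^3\delta_0^2$ by \eqref{K}. Note that $P_0=1/\delta_0=e^q/R$ and $S_m(x_1)=(P_1+\dots+P_m)/\delta_0$. Thus, whenever $m$ is bound to $x$, Lemma \ref{dist} applies for $m$ iterates to the orbit of $x_1$ and the nearby orbit of $c_0$, with $s=t$.

(a) If $1\leq j\leq m$ and $x_j\in V$, then $d(x_j,c_{j-1})\leq\delta_j/(2K)<R$, so $c_{j-1}\notin J$. Lemma \ref{dist} therefore gives
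$$q_1+\dots+q_m\leq Q_m(c_0)+1.$$
If $c_0$ has no return time smaller than $m$, we are done. Otherwise let $k<m$ be the last one. It is good, and $\delta_{k+1}\leq2\delta(c_k)<2R$. Hence
$$D_k(c_0)\leq2D_k(x_1)=\frac{2P_{k+1}\delta_{k+1}}{\delta_0}\leq\frac{4\omega R}{\delta_0^2}\leq We^{2q}.$$
By \eqref{good2}, $Q_m(c_0)=Q_{k+1}(c_0)\leq4\eta q+O(1)$.

(b) All return times in $(0,m)$ are bound to $x$. So $D_m\neq0$, and $q_1+\dots+q_{m-1}\leq4\eta q+O(1)$ by (a). Put $\Sigma=\sum_{0<j<m}P_j$. Lemma \ref{sum}, applied to $x_1$, gives $R\Sigma/D_m\lesssim e^{8\eta q}$. This is the second assertion. It also gives the first if $\Sigma\geq\omega P_0/2$, because $RP_0=e^q$.

Suppose that $\Sigma<\omega P_0/2$. Then $P_m>\omega P_0/2$, that is, $\delta_m<8K^4\delta_0D_m$. Lemma \ref{dist} applies for $m-1$ iterates and gives $d(c_{m-1},x_m)\leq2K^3\delta_0D_m$. Hence
$$\delta(c_{m-1})\leq10K^4\delta_0D_m=10K^4Re^{-q}D_m.$$
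If $10K^4D_m\geq e^q$, there is nothing more to prove. Otherwise $\delta(c_{m-1})<R$ and $d(c_{m-1},x_m)<R$, so $c_{m-1}\in V$ by (C1). This return is good, and
$$D_{m-1}(c_0)\leq2D_m/\delta_0\leq We^{2q}.$$
By \eqref{good2},
$$q-\log(10K^4D_m)\leq q(c_{m-1})\leq4\eta q+O(1),$$
which gives the first assertion.
\end{proof}

\begin{prop}\label{repel}
Assume that $M$ exceeds a constant depending only on $K$ and $W$. If $t\in I$ is good, then every periodic orbit of $f_t$ disjoint from $J$ is hyperbolic repelling.
\end{prop}

\begin{proof}
For an orbit disjoint from $V$ this follows from (C2). Otherwise let $x\in V$ be a point of the orbit, and put $q=q(x)$. The orbit contains no critical point, since a return of infinite depth is not good. The sum of the depths along the orbit diverges, so by Lemma \ref{bind}(a) there is a first positive return time $m$ which is not bound to $x$. By Lemma \ref{bind} and (C2),
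$$\log D_m\geq(1-8\eta)q-O(1),\qquad\log D_m\geq M-(1+4\eta)q-O(1).$$
Add twice the first inequality to the second. As $\eta\leq1/20$, we get $3\log D_m\geq M-O(1)$, and so $D_m\geq2$. Repeating the argument from $x_m$ shows that the derivatives along the orbit are unbounded.
\end{proof}

\subsection{Free returns and essential depth}
Along the orbit of an active critical value $c_0$, define
$$w_j=\left(\frac{S_j}{D_j}+\frac1R\right)^{-1},\qquad u_j=\log\frac R{w_j}\geq0$$
whenever $D_j\neq0$. We shall see that $w_j$ is the scale on which $c_j(t)$ moves with bounded distortion as $t$ varies. The {\it essential depth} of a return time $j$ is
$$p_j=(q_j-u_j)^+=\log^+(w_j/\delta_j).$$
At all other times we put $p_j=0$.

\begin{prop}\label{ess}
Let $t\in I$ be good before $n$, and let $n$ be a return time of an active critical value $c_0$. If $\nu$ is the number of its return times in $[0,n]$, then
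$$Q_{n+1}\leq2\sum_{j\leq n}p_j+O(\nu).$$
\end{prop}

\begin{proof}
The orbit avoids $C$ before time $n$. We may assume $c_n\notin C$, since otherwise $p_n=\infty$. Define the {\it free returns} $m_1<\dots<m_k\leq n$ as follows: $m_1$ is the first return time, and $m_{i+1}$ is the first return time after $m_i$ for which $m_{i+1}-m_i$ is not bound to $c_{m_i}$. By Lemma \ref{bind}(a),
\begin{equation}\label{free}
Q_{n+1}\leq(1+4\eta)\sum_{i\leq k}q_{m_i}+O(k).
\end{equation}

Let $m<m'$ be consecutive free returns. We have $S_{m'}=S_m+P_m+\sum_{m<j<m'}P_j$ and
$$R(S_m+P_m)/D_m\leq e^{u_m}+e^{q_m}\leq2e^{u_m+p_m}.$$
Lemma \ref{bind}(b), applied to $c_m$, yields
$$e^{u_{m'}}=1+\frac{RS_{m'}}{D_{m'}}\lesssim1+e^{u_m+p_m-(1-8\eta)q_m}+e^{8\eta q_m}.$$
Since $u_m+p_m\geq q_m$, the middle term is the largest. Therefore
$$(1-8\eta)q_m\leq p_m+u_m-u_{m'}+O(1).$$
Sum these inequalities and add $(1-8\eta)q_{m_k}\leq p_{m_k}+u_{m_k}$. The terms $u_{m_i}$ telescope, and $u_{m_1}=O(1)$ by Lemma \ref{sum}. Hence
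$$(1-8\eta)\sum_{i\leq k}q_{m_i}\leq\sum_{i\leq k}p_{m_i}+O(k).$$
Now use \eqref{free} and $1+4\eta\leq2(1-8\eta)$.
\end{proof}

\section{Parameter exclusion: the general estimate}

Fix an active critical point $c$. In this section $D_j(t)$, $w_j(t)$, and so on, refer to the orbit of $c_0(t)$ under $f_t$. For $n\geq1$, let $E_n(c)$ be the set of $t\in I$ which are good before $n$ and for which $n$ is a return time of $c_0$ that is not good. By (C3), $0$ is never a return time. So every parameter in $I$ which is not good belongs to $E_n(c)$ for some $n\geq1$ and some active $c$. Put
$$U_n(c)=\{s\in\T\colon d(s,I)\leq R,\text{ and }\delta(c_j(s))\leq2R\text{ for some }j\leq n\}.$$

\begin{prop}\label{measure}
For every $\varepsilon>0$ there is $M_0=M_0(K,W,\varepsilon)$ with the following property. If $\eta M\geq M_0$ and $T_n\geq T_*$ on $E_n(c)$, then
$$|E_n(c)|\leq|U_n(c)|\exp\left(\varepsilon n-\frac{\eta T_*}8\right).$$
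\end{prop}

We always take $M_0$ so large that Proposition \ref{repel} applies when $\eta M\geq M_0$.

\subsection{Expansion in parameter space}
Let $t\in I$ be good before $j$, and let $j$ be a return time of $c_0(t)$. By Lemma \ref{growth} there is $W_1\geq1$, depending only on $W$, such that $\sum_{i\leq j}D_i(t)^{-1}\leq W_1$. Put $\zeta=1/(8KWW_1^2)$ and
$$B_j(t)=\left\{s\colon|s-t|<\zeta\,\frac{w_j(t)}{D_j(t)}\right\}.$$
The radius of $B_j(t)$ is $\zeta/(S_j+D_j/R)$. If $i<j$ is also a return time, then $S_j\geq S_i+P_i\geq S_i+D_i/R$, and so $B_j(t)\subset B_i(t)$.

\begin{lemma}\label{box}
For $s\in B_j(t)$ the following hold.
\begin{itemize}
\item[(a)] $|s-t|\leq R/16$ and $\delta(c_j(s))\leq2R$.
\item[(b)] $\delta_i(s)\leq2\delta_i(t)$ for $i<j$, and $1/8\leq w_i(s)/w_i(t)\leq8$ for $i\leq j$.
\item[(c)] $|dc_j(s)/ds|\geq D_j(t)/(4W)$, and $c_j\colon B_j(t)\to\T$ is injective.
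\end{itemize}
\end{lemma}

\begin{proof}
The radius is at most $\zeta RW_1\leq R/16$. Apply Lemma \ref{dist} for $j$ iterates to $x=c_0(t)$ and $y=c_0(s)$. Here $h\leq W_1|s-t|$, so the number $\varepsilon$ of that lemma is at most $2KW_1\zeta=1/(4WW_1)$. We obtain
$$|c_j(s)-c_j(t)|\leq2W_1\zeta R\leq R/(8K),$$
which proves (a). Each $\delta_i$ with $i<j$, and each $D_i$ with $i\leq j$, changes by a factor of at most $2$. This proves (b).

The sum in \eqref{trans} changes by at most $2\varepsilon W_1\leq1/(2W)$ when $t$ is replaced by $s$. With (C3) this gives the derivative bound in (c). Thus $c_j$ is monotone on $B_j(t)$. Its image has length less than $R\leq L$, so it is injective.
\end{proof}

\subsection{Nested coverings}
\begin{lemma}\label{cover}
There is $K_2=K_2(K,W)$ with the following property. Let $1\leq n_1<\dots<n_k\leq n$, with $k\geq1$, and let $r_1,\dots,r_k>0$. Let $E$ be the set of $t\in I$ which are good before $n$ and satisfy $p_{n_i}(t)\geq r_i$ for all $i$. Then
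$$|E|\leq|U_n(c)|\prod_{i\leq k}K_2e^{-r_i}.$$
\end{lemma}

\begin{proof}
Put $O_i=\bigcup_{t\in E}B_{n_i}(t)$ for $i\leq k$, and $O_{k+1}=E$. These sets decrease with $i$, and $O_1\subset U_n(c)$ by Lemma \ref{box}(a). It suffices to show that $|O_{i+1}|\lesssim e^{-r_i}|O_i|$.

Write $j=n_i$ and $r=r_i$, and put
$$Z=\{s\in O_i\colon\delta_j(s)\leq16e^{-r}w_j(s)\}.$$
Every $t\in E$ satisfies $\delta_j(t)\leq e^{-r}w_j(t)$, so $E\subset Z$. If $i<k$, Lemma \ref{box}(b) on the intervals $B_{n_{i+1}}(t)$ shows that these intervals lie in $Z$ too. In either case $O_{i+1}\subset Z$.

Let $t\in E$ and $s\in Z\cap B_j(t)$. By \eqref{K} and Lemma \ref{box}(b),
$$d(c_j(s),C)\leq128Ke^{-r}w_j(t).$$
By Lemma \ref{box}(c), it follows that
$$|Z\cap B_j(t)|\lesssim e^{-r}\frac{w_j(t)}{D_j(t)}\lesssim e^{-r}|B_j(t)|.$$
Any compact subset of $Z$ is covered by finitely many of the open arcs $B_j(t)$, $t\in E$. In a minimal such cover no point belongs to three arcs, so the total length is at most $2|O_i|$. Hence $|Z|\lesssim e^{-r}|O_i|$.
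\end{proof}

\subsection{Proof of Proposition \ref{measure}}
Choose an integer $r_*\geq1$ with $K_2\sum_{r\geq r_*}e^{-r/2}\leq\varepsilon$. Let $t\in E_n(c)$, and let $\nu$ be the number of return times of $c_0$ in $[0,n]$. By (C2) and (C3),
$$\nu\leq1+\frac{T_n+\log W}M\leq\frac{3T_n}M.$$
For $1\leq j\leq n$ put $r_j=\lfloor p_j\rfloor$ if $p_j\geq r_*$, and $r_j=0$ otherwise. If $p_n=\infty$, let $r_n$ be any integer larger than $r_*+T_n$. Since \eqref{good} fails, Proposition \ref{ess} gives
$$\sum_jr_j\geq\frac{\eta T_n}2-(r_*+O(1))\frac{3T_n}M\geq\frac{\eta T_n}4>0,$$
provided that $M_0$ is large enough.

Apply Lemma \ref{cover} to the non-zero entries of each vector $(r_1,\dots,r_n)$ which arises in this way. Each such vector satisfies $\sum_jr_j\geq\eta T_*/4$. Summing over them, we obtain
$$|E_n(c)|\leq|U_n(c)|\,e^{-\eta T_*/8}\Big(1+K_2\sum_{r\geq r_*}e^{-r/2}\Big)^n\leq|U_n(c)|\,e^{\varepsilon n-\eta T_*/8}.\qed$$

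\section{Parameter exclusion: outside the windows}

We first apply the general estimate to parameters for which all critical values lie in the strongly expanding region. Put
$$\gamma=\max\{2M_0(K,2,1),\ 8(2+\log K_1)\},\qquad R_0=\max\{e^{20\gamma},8K^2\}.$$
These constants depend only on $K$.

\begin{prop}\label{outside}
Let $R_0\leq R\leq L$, $X\geq R$ and $\eta=\gamma/\log R$. Let $I$ be the set of $t$ such that $\delta(c_0(t))\geq X$ for all $c\in C$. For every $t\in I$ outside a set of measure at most
$$2KK_1R\,(R/X)^{\eta/8},$$
the map $f_t$ is stochastic and $D_n(c_0)\geq(e^{-\gamma}R)^n$ for all $n\geq0$ and $c\in C$.
\end{prop}

\begin{proof}
Take $J=\emptyset$, $W=2$ and $\chi=M=\frac12\log R$. Condition (C1) is empty, and (C2) holds because $T_n\geq n\log R$. Time $0$ is not a return time of any critical value, and for $n\geq1$ we have
\begin{equation}\label{Tn}
T_n(c_0)\geq n\log R+\log(X/R)\geq M.
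\end{equation}
If $t$ is good before $n$, then Lemma \ref{growth} gives
\begin{equation}\label{Dn}
D_j(c_0)\geq R^{(1-\eta)j}=(e^{-\gamma}R)^j\geq4^j\qquad(j\leq n).
\end{equation}
So the sum in (C3) is at least $2/3$, and (C3) holds.

Since $\eta M=\gamma/2\geq M_0(K,2,1)$, Proposition \ref{measure} applies with $\varepsilon=1$. By Lemma \ref{visit} and \eqref{Tn},
$$|E_n(c)|\leq2RK_1^{n+1}e^{n-\gamma n/8}(R/X)^{\eta/8}\leq2K_1R\,(R/X)^{\eta/8}e^{-n}.$$
Summing over $n\geq1$ and $c\in C$ gives the stated bound for the parameters which are not good. A good parameter satisfies \eqref{Dn} for all $j$. It is stochastic by Proposition \ref{repel} and \cite{BLS}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For the upper bounds we may assume $R_0\Lambda\leq L$, since otherwise they hold with any $K_*\geq R_0$. Apply Proposition \ref{outside} with $R=X=R_0\Lambda$, and note that $e^{-\gamma}R\geq\Lambda$. Since $c_0(t)=g(c)+t$, \eqref{K} gives $|\T\setminus I|\leq2K^3R$. Dividing by $L$, we obtain
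$$1-|\mathcal A_L(\Lambda)\cap\mathcal S_L|\leq(2K^3+2KK_1)R_0\Lambda/L.$$
The case $\Lambda=1$ gives the upper bound for $1-|\mathcal S_L|$.

For the lower bounds fix $c\in C$. If $d(c_0(t),c)<\Lambda/K$, then $D_1(c_0)<\Lambda$. Hence $1-|\mathcal A_L(\Lambda)|\geq2\Lambda/(KL)$. Next, if $|x-c|\leq1/(2K)$, then $\delta(x)\leq1/2$, so $x$ is an attracting fixed point of $f_t$ for $t=x-g(x)$. As $dt/dx\geq1/2$, these parameters fill an arc of length at least $1/(2K)$. Hence $|\mathcal P_L|\geq1/(2KL)$.
\end{proof}

\section{Parameter exclusion: inside the windows}

In this section $L$ runs through a sequence with $L\to\infty$ and $L\Gamma(L)\to\infty$.

\subsection{Local models}
Each $c\in C$ has the form $L\hat c+O(1)$ for a critical point $\hat c$ of $\Phi$, and we use $\hat c$ to label $c$ as $L$ varies. Put $b_c=\Phi''(\hat c)$. Then
\begin{equation}\label{model}
g(c+y)-g(c)\to\tfrac12b_cy^2\quad\text{in $C^\infty$ on compact sets.}
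\end{equation}
For $c,\tilde c\in C$, the {\it window} $(c,\tilde c)$ consists of the parameters
$$t=\tilde c-g(c)+\sigma,\qquad\sigma\text{ bounded},$$
so that $c_0=\tilde c+\sigma$. We identify $t$ with $\sigma$. Since $g(c)=L\hat c+L^2\Phi(\hat c)+O(1)$, the hypothesis on $\Gamma$ shows that the distance between any two windows tends to infinity. In particular, in the window $(c,\tilde c)$ we have
\begin{equation}\label{far}
\delta(f_t(v+y))\to\infty\qquad\text{for every }v\in C\setminus\{c\},
\end{equation}
uniformly for bounded $y$ and $\sigma$.

If $\tilde c=c$, we use the coordinates $z=b_c(x-c)/2$ and $\tau=b_c\sigma/2$. In these coordinates $f_t$ becomes $G_L+\tau$, where $G_L(0)=G_L'(0)=0$ and $G_L(z)\to z^2$ in $C^\infty$ on compact sets.

\subsection{Exclusion in a window}
\begin{lemma}\label{window}
Fix a window $(c,\tilde c)$ and $\sigma_*\in\R$, and put $\tau_*=b_c\sigma_*/2$. Assume one of the following:
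\begin{itemize}
\item[(i)] $\tilde c\neq c$ and $\sigma_*\notin\{0,-1/b_{\tilde c}\}$;
\item[(ii)] $\tilde c=c$ and $\tau_*\notin[-2,1/4]$;
\item[(iii)] $\tilde c=c$ and $\tau_*\in(-2,-1)$.
\end{itemize}
Then there are a compact interval $I$ with $\sigma_*$ in its interior, and sets $I_L\subset I$ with $|I\setminus I_L|\to0$, such that the following holds for $\sigma\in I_L$. In cases (i) and (ii), $f_t$ is stochastic. In case (iii), $f_t$ is stochastic provided that $G_L+\tau$ is CE at the critical point $0$.
\end{lemma}

\begin{proof}
{\it Step 1: choice of $J$, $R$ and $I$.} In cases (i) and (ii) take $J=\emptyset$. In case (iii) choose $z_*>|\tau_*|$ with $z_*^2+\tau_*<z_*$, and take $J=\{|z|\leq z_*\}$. Since $F_{\tau_*}(J)$ lies in the interior of $J$, we have $f_t(J)\subset J$ for $\sigma$ near $\sigma_*$ and large $L$. Since $z_*>1$, the arc $J$ contains the component of $\{\delta<2\}$ around $c$ for large $L$. Thus (C1) holds in all cases for any $R<1$ and large $L$.

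We claim that $R\in(0,1)$, $I$ and an integer $N$ can be chosen, independently of $L$, with the following properties.
\begin{itemize}
\item[(E1)] For large $L$, $\sigma\in I$ and $x\notin V\cup J$, there is $k\in[1,N]$ such that $x_k\in V\cup J$ or $D_k(x)\geq2$.
\item[(E2)] Given $H\geq2$, for large $L$, $\sigma\in I$ and $x\in V$, there is $k\geq1$ such that $x_1,\dots,x_k\notin V$ and $\delta(x_k)\geq H$.
\end{itemize}
If $\delta(x)\geq2$, take $k=1$ in (E1). Otherwise $x$ lies within $2K$ of a critical point $v$. If $v\neq c$, both properties follow from \eqref{far}. This settles case (iii), with $R=1/2$. It remains to treat $v=c$ in cases (i) and (ii).

In case (i), $x_1$ lies at bounded distance from $\tilde c$, so $\delta(x_2)\to\infty$ by \eqref{far}. This gives (E1) with $k\leq3$. Since $\sigma_*\neq0$, \eqref{model} shows that $x\in V$ implies $x_1\notin V$, once $R$ and $I$ are small. This gives (E2). We also take $I$ so small that it contains neither $0$ nor $-1/b_{\tilde c}$.

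In case (ii), the critical orbit of $F_{\tau_*}$ tends to infinity. All of its iterates $F_{\tau_*}^j(0)$, $j\geq1$, exceed $1/4$ if $\tau_*>1/4$, and exceed $2$ in modulus if $\tau_*<-2$. The same holds, with uniform escape, for initial points near $0$ and parameters near $\tau_*$. This gives (E2) for small $R$ and $I$. Moreover, $F_{\tau_*}$ is expanding on its Julia set and all other points escape, as is classical. So every real $z\neq0$ either is mapped to $0$ by some iterate, or satisfies $|(F_{\tau_*}^k)'z|>2$ for some $k$. Compactness of $\{R/4\leq|z|\leq2\}$ gives (E1), after shrinking $I$.

\smallskip
{\it Step 2: verification of {\rm(C2)}.} By (E1), a run of $n$ consecutive iterates outside $V\cup J$ splits into blocks of length at most $N$ with derivative at least $2$, and a remainder of length at most $N$. Its derivative is therefore at least $\frac12R^Ne^{\chi n}$, where $\chi=N^{-1}\log2$.

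Consider an orbit segment as in (C2). Remove from $[0,n)$ the return times. Using (E2), remove also one time with $\delta\geq H$ between any two consecutive return times in $[0,n]$. At most $2\nu$ times are removed, and at most $2\nu+1$ runs remain. Hence
$$T_n\geq\chi n+(\nu-1)^+\log H-K_3(\nu+1),$$
with $K_3$ independent of $H$ and $L$. Thus, for large $H$, (C2) holds with $M=\frac12\log H$ and a constant $W$ independent of $H$ and $L$. We take $W\geq\max\{2,1/R,1/\chi\}$ and $\eta=1/20$.

\smallskip
{\it Step 3: verification of {\rm(C3)}.} Let $v$ be an active critical point, and let $k\geq0$ be the first time with $\delta(v_k)\geq H$. By (E2), $k$ precedes every return time of $v_0$. Let $n$ be such a return time. Applying (C2) before and after time $k$, we get
\begin{equation}\label{gain}
T_j(v_0)\geq\log H+\chi(j-1)-2\log W\qquad(k<j\leq n).
\end{equation}
In particular $T_n(v_0)\geq M$ for large $H$. If $t$ is good before $n$, then \eqref{gain} and Lemma \ref{growth} bound $\sum_{k<j\leq n}D_j(v_0)^{-1}$ by a constant multiple of $H^{-1/2}$.

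It remains to bound $\sum_{j=0}^k1/(f_t^j)'(v_0)$ away from zero, independently of $H$, for large $L$. If $v\neq c$, then $k=0$ and the sum is $1$. If $v=c$ in case (i), then $k=1$ and the sum tends to $1+1/(b_{\tilde c}\sigma)$, which does not vanish on $I$. If $v=c$ in case (ii), then $k$ is bounded in terms of $H$, and $c_0,\dots,c_k$ follow the critical orbit of $F_\tau$. For $\tau_*>1/4$ all terms of the sum are positive. For $\tau_*<-2$ we have $\delta(c_j)\geq3$ for $j<k$. In both situations the sum is at least $1/2$. So (C3) holds for large $H$, after enlarging $W$ independently of $H$.

\smallskip
{\it Step 4: conclusion.} Apply Proposition \ref{measure} with $\varepsilon=\eta\chi/16$, which is allowed for large $H$. We have $|U_n(v)|\leq|I|+2$. By \eqref{gain}, the parameters in $I$ which are not good have measure at most a constant times
$$H^{-\eta/8}\sum_{n\geq1}e^{-\eta\chi n/16}$$
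for all large $L$. The notion of a good parameter does not involve $H$, and $H$ is arbitrarily large. So this measure tends to $0$ as $L\to\infty$. Let $I_L$ be the set of good parameters for large $L$, and the empty set for the remaining $L$.

For $\sigma\in I_L$, all periodic orbits disjoint from $J$ are hyperbolic repelling by Proposition \ref{repel}. In cases (i) and (ii), $f_t$ is CE by Lemma \ref{growth}, and hence stochastic.

In case (iii), $G_L+\tau$ has a repelling fixed point close to $(1+\sqrt{1-4\tau})/2$. This point and its other nearby preimage bound an invariant interval containing $J$, on which the map is unimodal with negative Schwarzian derivative. By Singer's theorem \cite[Theorem II.6.1]{MS}, a non-repelling periodic orbit in this interval would attract the critical point. This is impossible under the CE condition. So all periodic orbits of $f_t$ are hyperbolic repelling, and \cite{BLS}, applied to the invariant interval, gives an acip.
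\end{proof}

\subsection{Stability of the quadratic family}
We use three published results.
\begin{itemize}
\item[(Q1)] For almost every $\tau\in[-2,1/4]\setminus\mathcal H$, the map $F_\tau$ is CE \cite[Theorem A]{AM}.
\item[(Q2)] If $\tau\in[-2,1/4]$ and $F_\tau$ is CE, then $\sum_{j\geq0}1/(F_\tau^j)'(\tau)\neq0$ \cite{Le,Av}.
\item[(Q3)] Let $(\varphi_s)$ be a smooth family of maps of a compact interval into itself, whose only critical point is an interior non-degenerate point $0$. Assume that $\varphi_0$ is CE, that it has no attracting or neutral periodic orbit, and that
$$\sum_{j\geq0}\frac{\partial_s\varphi_s(\varphi_0^j0)|_{s=0}}{(\varphi_0^j)'(\varphi_00)}\neq0.$$
Then $s=0$ is a Lebesgue density point of $\{s\colon\varphi_s\text{ is CE}\}$. This is a special case of \cite[Main Theorem]{GS}.
\end{itemize}
Statement (Q3) concerns a single family, whereas we need uniformity in $L$. We obtain it by splicing infinitely many of the families $G_L+\tau$ into one.

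\begin{lemma}\label{stable}
Let $\mathcal B_L$ be the set of $\tau\in(-2,-1)$ for which $G_L+\tau$ is not CE at $0$. Then $|\mathcal B_L\setminus\mathcal H|\to0$.
\end{lemma}

\begin{proof}
Let $\tau_*\in(-2,-1)$ be such that $F_{\tau_*}$ is CE. We claim that
\begin{equation}\label{density}
\lim_{r\to0}\ \limsup_{L\to\infty}\frac{|\mathcal B_L\cap[\tau_*-r,\tau_*+r]|}r=0.
\end{equation}
Suppose not. Then there are $\varepsilon\in(0,1)$ and radii $r_i\to0$ such that, for each $i$, infinitely many $L$ satisfy $|\mathcal B_L\cap[\tau_*-r_i,\tau_*+r_i]|\geq4\varepsilon r_i$. We may assume that $r_{i+1}<\varepsilon r_i/4$. Put $Y_i=\{s\colon\varepsilon r_i\leq|s|\leq r_i\}$. Choose a smooth function $\psi_i$ which equals $1$ on $Y_i$ and is supported in $\{\varepsilon r_i/2<|s|<2r_i\}$. These supports are pairwise disjoint.

Among the infinitely many available values of $L$, choose $L_i$ so large that $\psi_i(s)(G_{L_i}(z)-z^2)$ has $C^i$ norm at most $2^{-i}$ on $\R\times[-2,2]$. Put
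$$\varphi_s(z)=z^2+\tau_*+s+\sum_i\psi_i(s)\big(G_{L_i}(z)-z^2\big).$$
This is a $C^\infty$ family with $\varphi_0=F_{\tau_*}$ and $\partial_s\varphi_s|_{s=0}=1$. For small $s$ it preserves the interval $[-z_*,z_*]$ of Step 1 above, and $0$ is its only critical point there. By Singer's theorem, (Q2) and (Q3), $s=0$ is a density point of its CE parameters. But $\varphi_s=G_{L_i}+\tau_*+s$ for $s\in Y_i$, so the CE condition fails on a subset of $Y_i$ of measure at least $2\varepsilon r_i$. This contradiction proves \eqref{density}.

Let $\varepsilon>0$. By (Q1), \eqref{density} and Vitali's covering theorem, there are finitely many disjoint intervals $\Delta\subset(-2,-1)$ which cover $(-2,-1)\setminus\mathcal H$ up to a set of measure $\varepsilon$, and which satisfy $\limsup_L|\mathcal B_L\cap\Delta|\leq\varepsilon|\Delta|$. Hence $\limsup_L|\mathcal B_L\setminus\mathcal H|\leq2\varepsilon$.
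\end{proof}

\subsection{Conclusion}
We now prove Theorem B. Since $|\mathcal P_L|\leq1-|\mathcal S_L|$, it suffices to bound the first quantity from below and the second from above.

Hyperbolic attracting orbits persist under $C^1$ perturbations. So, given a compact set $\mathcal K\subset\mathcal H$, the map $G_L+\tau$ has such an orbit for all $\tau\in\mathcal K$ once $L$ is large. In the window $(c,c)$ this gives a set of $t$ of measure $2|\mathcal K|/|b_c|$. The windows are disjoint, and $|\mathcal K|$ can be taken arbitrarily close to $|\mathcal H|$. Therefore
$$\liminf L|\mathcal P_L|\geq\sum_{c\in C}\frac{2|\mathcal H|}{|b_c|}=\kappa.$$

For the upper bound fix $X\geq R_0$, and apply Proposition \ref{outside} with $R=R_0$ and $\eta_0=\gamma/\log R_0$. Apart from a set of measure at most $2KK_1R_0(R_0/X)^{\eta_0/8}$, every non-stochastic $t$ lies in some window $(c,\tilde c)$ with $|\sigma|\leq KX$.

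In such a window, let $\Omega$ be the interval $[-KX,KX]$, from which the set $\{\sigma\colon b_c\sigma/2\in\mathcal H\}$ is removed if $\tilde c=c$. The removed sets have total measure at most $\kappa$. Since $[-1,1/4]\setminus\mathcal H$ is finite, all but finitely many points of $\Omega$ fall under one of the cases of Lemma \ref{window}. Hence finitely many of the intervals provided by that lemma cover $\Omega$ up to a set of arbitrarily small measure. By Lemmas \ref{window} and \ref{stable}, the measure of the non-stochastic parameters in $\Omega$ tends to $0$. It follows that
$$\limsup L(1-|\mathcal S_L|)\leq\kappa+2KK_1R_0(R_0/X)^{\eta_0/8}.$$
Letting $X\to\infty$ finishes the proof of Theorem B.\qed

\end{document}
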